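# Optimal phonon-mediated gates in flat and shell-shaped ultracold atomic mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective spins immersed in a two-dimensional condensate can be entangled through its phonons. With static couplings, one long-range gate takes a time proportional to the area $L^2$ of the bath. We show that modulated couplings are polynomially faster, and that the achievable speed depends on the shape of the condensate. On a spherical shell, any pattern of pairwise phases among $K$ spins is realized in time $O((L+K)\ln^2L)$, which is optimal up to logarithms. In a flat periodic bath the optimal time is $L^{1+o(1)}\sqrt K$ for $K\ge L$, and that of a single gate lies between $L^{6/5-o(1)}$ and $L^{4/3+o(1)}$. The gates have bounded amplitude and reach any inverse-polynomial error with all Bogoliubov modes included, at any fixed temperature. On the shell, all checks of a CSS code occupying up to $L$ spins can be read out in $O(\ln^2L)$ sound-crossing times.

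---

Quantum error correction needs many long-range gates to run at once. Kasper et al. [1] proposed to obtain such gates in an atomic mixture. One species forms collective spins in optical tweezers, and the phonons of a second species mediate an Ising interaction between them. Their largest layout is two-dimensional. Its couplings are static, and a gate is made by switching on one pair of spins. In an infinite condensate the static interaction decays exponentially [2]. In a finite one, a long-range part proportional to the inverse area remains. Each gate therefore slows down as the register grows.

Time-dependent forces solve related problems in other systems. For trapped ions, shaped pulses can close the phase-space trajectories of all modes [3,4]. Grzesiak et al. [5] obtained arbitrary simultaneous phases by solving for one pulse after another. Peleg et al. [6] found numerically that the duration follows the density of modes and grows linearly with the length of an ion chain. Numerical synthesis now reaches a thousand ions [7]. For a dispersionless transmission line, Schuetz et al. [8] realize any pattern on $K$ qubits in $K$ cycles, each lasting at least one round trip. In two dimensions, the Maxwell fish-eye lens, a planar image of the sphere, couples emitters at conjugate points [9,10]. To our knowledge, no matching upper and lower bounds on the gate time are known for a two-dimensional bath.

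Here we prove such bounds within the Bogoliubov spin-phonon model of Ref. [1]. We compare a flat bath with a thin spherical shell, or bubble. Shells have been produced in orbit [11] and in atomic mixtures [12]. The table lists the time for a generic pattern of phases, in healing units and up to factors $L^{o(1)}$.

| Number of spins | Static, pair by pair | Flat bath, modulated | Bubble, modulated |
|---|---|---|---|
| $K=2$ | $L^2$ | between $L^{6/5}$ and $L^{4/3}$ | $L$, optimal |
| $K=L$ | $L^4$ | $L^{3/2}$, optimal | $L$, optimal |
| $L\le K\le L^2$ | $K^2L^2$ | $L\sqrt K$, optimal | $K$, optimal |

Section I defines the model and the gates. Sections II and III state the results for the two geometries. Section IV discusses scales and assumptions, and Sec. V applies the gates to error correction. The proofs are in the appendices.

## I. Spin-phonon model and phase layers

We set $\hbar$, the mass of the bath atoms and their chemical potential to one. Lengths are then measured in healing lengths, and the speed of sound is one. The condensate is uniform, has a fixed atom number, and covers an area $L^2$. The *flat bath* is a square of side $L$ with periodic boundaries. The *bubble* is a sphere of radius $R=L/\sqrt{4\pi}$.

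Let $\psi_{\mathbf k}$ be the real, orthonormal, nonconstant eigenfunctions of $-\nabla^2$, with eigenvalues $k^2$. Put $\varepsilon=k^2/2$ and $\omega=\sqrt{\varepsilon(\varepsilon+2)}$. For spins $S_j=L_z(\mathbf y_j)$, with $2\le K\le L^2$, the Hamiltonian is

$$
H(t)=\sum_{\mathbf k}\omega_{\mathbf k}b_{\mathbf k}^\dagger b_{\mathbf k}+\sum_{j=1}^K f_j(t)S_j\sum_{\mathbf k}g_{\mathbf k}^j\,(b_{\mathbf k}+b_{\mathbf k}^\dagger),\qquad
g_{\mathbf k}^j=\sqrt{\frac{\kappa\varepsilon_{\mathbf k}}{\omega_{\mathbf k}}}\,e^{-\sigma^2k^2/4}\psi_{\mathbf k}(\mathbf y_j).\tag{1}
$$

Here $\kappa=n_B(\tilde g^1_{AB}-\tilde g^0_{AB})^2$ in the notation of Ref. [1], and $\sigma>0$ is the width of a tweezer. The pulses obey $|f_j|\le1$ and vanish outside $[-T/2,T/2]$. Their magnitude can be set by the overlap of the tweezer with the bath, and their sign by $\pi$ pulses at the zeros. Spin-independent forces only add a spin-independent displacement and known $z$ rotations, so we omit them.

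We label the distinct eigenvalues by $m\ge1$. With $e(x)=e^{2\pi ix}$, the sum of $g^j_{\mathbf k}g^l_{\mathbf k}$ over one eigenspace is

$$
w_m^{jl}=\frac{\kappa}{L^2}\frac{\varepsilon_m}{\omega_m}e^{-\sigma^2k_m^2/2}\,\Pi_m^{jl},\tag{2}
$$

where

- on the bubble, $k_m^2=m(m+1)/R^2$ and $\Pi_m^{jl}=(2m+1)P_m(\cos\vartheta)$, with $\vartheta$ the angle between the spins;
- in the flat bath, $k_m=2\pi\sqrt m/L$ and $\Pi_m^{jl}=\sum_{\mathbf n\in\mathbb Z^2,\,|\mathbf n|^2=m}e(\mathbf n\cdot\boldsymbol\alpha)$, with $\boldsymbol\alpha=(\mathbf y_j-\mathbf y_l)/L$.

In the flat bath only sums of two squares occur, and $|\Pi_m^{jl}|\le r(m)=m^{o(1)}$, where $r(m)$ counts the representations of $m$. In both geometries,

$$
\sum_m|w_m^{jl}|\le\sum_mw_m^{jj}\le C,\qquad w_m^{jj}\ge cL^{-3}\ \text{ for every eigenfrequency }\omega_m\le3.\tag{3}
$$

Throughout, $L$ is large. The positive constants $c,C$ may depend on $\kappa$, $\sigma$ and the accuracy exponent $q$ below, but not on $K$, the positions or the target phases.

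The Magnus series of Eq. (1) ends at second order. In the interaction picture, and up to known single-spin terms in $S_j^2$, the evolution is

$$
U=\prod_{\mathbf k}D_{\mathbf k}\Big(-i\sum_jS_jg_{\mathbf k}^j\hat f_j(\omega_{\mathbf k})\Big)\,\exp\Big(i\sum_{j<l}\Theta_{jl}S_jS_l\Big).\tag{4}
$$

Here $D_{\mathbf k}$ is a displacement operator, $\hat f(\omega)=\int f(t)e^{i\omega t}dt$, and

$$
\Theta_{jl}=\iint f_j(t)f_l(s)\,G_{jl}(|t-s|)\,dt\,ds,\qquad G_{jl}(t)=\sum_mw_m^{jl}\sin\omega_mt.\tag{5}
$$

The Fourier transform of $G_{jl}(|t|)$, taken as a principal value at the poles, is the susceptibility

$$
\chi_{jl}(\omega)=\sum_mw_m^{jl}\frac{2\omega_m}{\omega_m^2-\omega^2}.\tag{6}
$$

The static coupling is $-\chi_{jl}(0)$. Appendix A shows that two spins at distance $r$ in the flat bath have

$$
\chi_{jl}(0)=-\kappa/L^2+O(e^{-r}).\tag{7}
$$

A static gate between distant spins thus takes a time of order $L^2/\kappa$. The position-independent term has a one-dimensional counterpart in Ref. [8].

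**Definition.** Fix $q\ge2$ and put $\eta=L^{-q}$. The pulses form a *phase layer* with angles $\varphi_{jl}$ if

1. $\Theta_{jl}$ is within $\eta$ of $\varphi_{jl}$ modulo $2\pi$, for all $j<l$;
2. the radiated phonon numbers $N_j=\sum_mw_m^{jj}|\hat f_j(\omega_m)|^2$ are at most $\eta^2$;
3. the control bandwidth is bounded: $\int_{|\omega|>1}|\hat f_j|^2d\omega\le\eta^2$.

Changing $\Theta_{jl}$ by $2\pi$ only produces single-spin $z$ rotations. For spins of length at most $\ell$, the displacement in Eq. (4) has norm at most $K\ell\eta$. At bath temperature $T_B$, every mode has occupation $O(LT_B)$. The gate error is therefore $O(K\ell\eta\sqrt{1+LT_B}+K^2\ell^2\eta)$, and a suitable $q$ makes it smaller than any given power of $1/L$.

We call a choice of $\varphi_{jl}\in\{0,\pi\}$ a *CZ pattern*. There are $2^{K(K-1)/2}$ of them.

## II. Gates on a bubble

On the sphere, $2m+1$ modes share one frequency. Neighbouring frequencies are separated by at least $1/R$, although the bath has of order $L^2$ modes below the chemical potential. A pulse can drive the bath inside these gaps and leave almost no phonons behind.

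**Theorem 1.** *Place $K$ spins anywhere on the bubble.*

*(a) For all angles $\varphi_{jl}$ there is a phase layer with*

$$T\le C\,(L+K)\ln^2L.$$

*(b) Every layer containing an angle $\pi$ has $T\ge cL$. If more than half of the CZ patterns can be realized in time $T$, then $T\ge cK/\ln^2L$.*

For $K\le L$, all $K(K-1)/2$ gates together cost only a factor $O(\ln^2L)$ more than the lower bound for one gate. The spins need not be antipodal.

Each pulse is a sum of Gaussian tones placed just above the phonon lines. The phases are then bilinear in the tone amplitudes. As in Ref. [5], we solve for one spin at a time. To keep these linear systems well conditioned, we add a random component to each pulse and shift each angle by a random multiple of $2\pi$ so that it has mean zero. Appendices B–D prove part (a), and App. F proves part (b).

## III. Gates in a flat bath

In the flat bath the gaps shrink as the frequency rises. A fast pulse must then use low frequencies, where the coupling is weak and few tones are available.

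**Theorem 2.** *Place $K$ spins in the flat bath at mutual distances of at least $\ln^2L$.*

*(a) For all angles $\varphi_{jl}$ there is a phase layer with*

$$T\le L^{o(1)}\big(L\sqrt K+L^{4/3}K^{1/6}\big).$$

*(b) Every layer containing an angle $\pi$ has $T\ge L^{6/5-o(1)}$.*

*(c) If more than half of the CZ patterns can be realized in time $T$, then $T\ge cL\sqrt K/\ln^4L$.*

Parts (a) and (c) match for $K\ge L$. Parts (b) and (c) show that the bubble is faster by a power of $L$ whenever $K\le L^{2-\gamma}$ with fixed $\gamma>0$.

The exponents in (a) have a simple origin. Around $m=X$ there are about $X$ lines, spaced by $1/(L\sqrt X)$, so resolving them takes $T\approx L\sqrt X$. The susceptibility between the lines is about $X/L^2$. Solving the phase equations requires $X\gtrsim K$ and $TX/L^2\gtrsim\sqrt K$. These two conditions give the two terms.

The lower bounds must exclude pulses that exploit exceptionally wide gaps. For this we use two results on the sums of two squares $s_1<s_2<\dots$:

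$$
s_{n+1}-s_n\le Cs_n^{1/4},\qquad \sum_{s_{n+1}\le x}(s_{n+1}-s_n)^2\le Cx\ln^{5/2}x.\tag{8}
$$

The first is due to Bambah and Chowla [13], and the second to Kalmynin [14, Theorem 4]. It is conjectured that $s_{n+1}-s_n=s_n^{o(1)}$. Under that conjecture our proof raises the exponent in (b) to $4/3$, which matches (a) for a single gate. Appendix E proves part (a), and App. F proves parts (b) and (c).

## IV. Experimental characteristics

The two-dimensional example of Ref. [1] uses sodium with $\mu_B/h=1.9$ kHz and a size of $100\,\mu$m. Our units are then about $0.48\,\mu$m and $84\,\mu$s, so $L\approx200$. The time scale $L$ corresponds to about 17 ms, and the static scale $L^2$ to several seconds. We have not optimized the constants, so the theorems do not predict gate durations at this size.

The constructions assume a known phonon spectrum and the linear model (1). Phonon damping, phonon interactions and deformations of the shell are not included. In particular, the bubble keeps its advantage only if the splitting of each multiplet is small compared with the detuning $1/(L\ln L)$ used in App. D.

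The lower bounds hold for layers as defined in Sec. I, whose accuracy is at least as good as the inverse area. They do not cover transport of the tweezers, or circuits that relay states through other spins. We have also replaced the walls of the box in Ref. [1] by periodic boundaries.

## V. Quantum error correction

Reference [1] uses the finite Gottesman-Kitaev-Preskill code [15] with dimension eight. Its codewords are $|\bar0\rangle\propto|0\rangle+|4\rangle$ and $|\bar1\rangle\propto|2\rangle+|6\rangle$, where $|n\rangle$ has $L_z=n-\ell$. On two such spins, $e^{i\pi nn'/4}$ is the logical CZ gate. Between a code spin and a control qubit, $e^{i\pi nn'}$ is the controlled stabilizer $Z^4$. Both are Ising phases up to $z$ rotations.

One layer therefore couples every code spin to its control qubit for the readout of $Z^4$. After local Fourier transforms, a second layer does the same for $X^4$.

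Now concatenate with any CSS code, using one encoded ancilla per check. All $Z$ checks form a single pattern of logical CZ gates, whatever their weights and ranges. After local logical Hadamard gates, so do all $X$ checks. Counting ancillas in $K$, a full round thus needs four layers. On the bubble their total duration is $O((L+K)\ln^2L)$. The same bound holds for any logical Clifford circuit, because a constant number of CZ patterns and local gates suffices [16]. These times exclude local gates and measurements, and we do not claim a fault-tolerance threshold.

## VI. Conclusion & Outlook

Modulated couplings turn the pairwise static gates of the atomic-mixture platform into programmable layers. In a flat bath, their duration is limited by the gaps between sums of two squares. A spherical shell removes this limitation and reaches the bounds $L$ and $K$ up to logarithms.

Several questions remain. In the flat bath our bounds do not match for $K\ll L$, and hard walls need a separate analysis. It would also be useful to know whether a flat condensate with a fish-eye density profile retains the speed of the bubble.

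## Appendix A: Static coupling

Since $\omega^2=\varepsilon(\varepsilon+2)$, Eq. (6) gives

$$
\chi_{jl}(0)=\frac{\kappa}{L^2}\sum_{\mathbf k\ne0}\frac{4e^{-\sigma^2k^2/2}}{k^2+4}e^{i\mathbf k\cdot\mathbf r}.
$$

Add and subtract the term $\mathbf k=0$, which equals $\kappa/L^2$. Write $1/(k^2+4)=\int_0^\infty e^{-s(k^2+4)}ds$ and apply Poisson summation. With $u=s+\sigma^2/2$,

$$
\chi_{jl}(0)+\frac\kappa{L^2}=\kappa\sum_{\mathbf n}\int_0^\infty\frac{e^{-4s}}{\pi u}\,e^{-|\mathbf r+L\mathbf n|^2/4u}\,ds.
$$

Because $x^2/4u\ge x-u$, each term is $O(e^{-|\mathbf r+L\mathbf n|})$. This proves Eq. (7).

## Appendix B: Solving the phase equations

We use standard Gaussian concentration, Hoeffding's lemma and nets on the sphere [17]. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

**Lemma 3.** *There is an absolute constant $C_0$ with the following property. Let $A_{jl}$, for $j<l\le K$, be real $\Lambda\times\Lambda$ matrices with*

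$$\|A_{jl}\|_F\ge\beta>0,\qquad \|A_{jl}\|_F^2\ge C_0K\|A_{jl}\|^2.$$

*For any angles $\varphi_{jl}$ and any $P$ test vectors $y\in\mathbb R^\Lambda$, there are $x_1,\dots,x_K\in\mathbb R^\Lambda$ with*

$$x_j^{\mathsf T}A_{jl}x_l\equiv\varphi_{jl}\pmod{2\pi},\qquad |y\cdot x_j|\le C|y|\sqrt{\ln(PK)/\beta}.$$

*Proof.* Take $\varphi_{jl}\in[0,2\pi)$. Independently for each pair, subtract $2\pi$ with probability $\varphi_{jl}/2\pi$, and multiply the result by $\beta/\|A_{jl}\|_F$. The resulting number $t_{jl}$ has mean zero and ranges over an interval of length at most $2\pi$. Put $B_{jl}=A_{jl}/\|A_{jl}\|_F$, so that $\|B_{jl}\|^2\le1/(C_0K)$. It suffices to solve $z_j^{\mathsf T}B_{jl}z_l=t_{jl}$ and set $x_j=z_j/\sqrt\beta$.

*Construction.* Let $\xi_l$ be independent standard Gaussian vectors, and set $z_1=\xi_1$. Given $z_1,\dots,z_{l-1}$, let $U_l$ be the matrix with rows $u_{jl}=B_{jl}^{\mathsf T}z_j$ for $j<l$. Let $Q_l$ project onto its row space, and put $t_l=(t_{jl})_{j<l}$. If $U_lU_l^{\mathsf T}\ge1/4$, use the pseudoinverse to define

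$$z_l=(1-Q_l)\xi_l+U_l^+t_l.$$

Then $U_lz_l=t_l$, as required. Otherwise put $z_l=\xi_l$. In both cases Hoeffding's lemma gives

$$
\mathbb E\big[e^{y\cdot z_l}\mid z_1,\dots,z_{l-1}\big]\le e^{v|y|^2/2},\qquad v=1+4\pi^2.\tag{B1}
$$

By a union bound, all the test inequalities hold with probability at least $3/4$. It remains to show that the second case rarely occurs.

*Row norms.* Write $\epsilon=C_0^{-1/2}$. Except with probability $e^{-10K}$, we have $|z_j-\xi_j|\le C\sqrt K$. Indeed, $Q_j$ has rank below $K$, and $|U_j^+t_j|\le4\pi\sqrt K$ in the first case. The function $|B_{jl}^{\mathsf T}\xi_j|$ has mean square one and Lipschitz constant at most $\epsilon/\sqrt K$. It therefore equals $1+O(\epsilon)$ except with probability $2e^{-10K}$. Hence $|u_{jl}|^2=1+O(\epsilon)$ for all pairs, except with probability $3K^2e^{-10K}$.

*Conditioning.* Fix $l$ and a unit vector $a\in\mathbb R^{l-1}$. The partial sums $p_i=\sum_{j\le i}a_ju_{jl}$ satisfy

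$$|p_i|^2=\sum_{j\le i}a_j^2|u_{jl}|^2+2\sum_{j\le i}a_j\,p_{j-1}\cdot u_{jl}.\tag{B2}$$

Multiply the $j$th term of the last sum by the indicator of $|p_{j-1}|\le2$. By Eq. (B1), this gives a martingale with subgaussian increments whose variance parameters sum to at most $4v\epsilon^2/K$. Its maximal modulus is $O(\epsilon)$, except with probability $2e^{-10K}$.

For large $C_0$, induction in Eq. (B2) now shows that $|p_i|\le2$ for all $i$. All indicators therefore equal one, and $|a^{\mathsf T}(U_lU_l^{\mathsf T}-1)a|\le1/4$. Apply this to a $1/4$-net of the unit sphere with at most $9^K$ points. It follows that $\|U_lU_l^{\mathsf T}-1\|\le1/2$ for all $l$. The total failure probability is at most $1/4+(3K^2+2K9^K)e^{-10K}<1$. ∎

## Appendix C: Pulses from tones

**Lemma 4.** *Let $L^{-3}\le\delta\le1/4$ and $\rho\ge1$. Consider $\Lambda$ frequencies in $[\delta,1/2]$, called tones, at distance at least $\delta$ from each other and from every $\omega_m$. Suppose that for each pair $j<l$ there is a number $a_{jl}\ge a>0$ such that*

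- *$|\chi_{jl}|\le\rho\,a_{jl}$ within $\delta/2$ of every tone;*
- *$|\chi_{jl}|\ge a_{jl}$ within $\delta/2$ of at least $\Lambda/\rho$ tones.*

*If*

$$\Lambda\ge C\rho^3K\qquad\text{and}\qquad\delta\sqrt{\rho\Lambda\ln L}\le ca,\tag{C1}$$

*then all angles can be realized by a phase layer with $T\le C\delta^{-1}\ln L$.*

*Proof.* Let $A$ be a large constant, and put $\tau=A\delta^{-1}\sqrt{\ln L}$ and $T=2A\tau\sqrt{\ln L}$. Call a quantity *negligible* if it is below any prescribed power of $1/L$ once $A$ is large. Take

$$f_j=\sum_\nu x_{j\nu}h_\nu,\qquad h_\nu(t)=e^{-t^2/2\tau^2}\cos\nu t,\qquad |x_{j\nu}|\le1,$$

where $\nu$ runs over the tones. Truncating $h_\nu$ to $|t|\le T/2$ is negligible in $L^1$ and $L^2$. By Eq. (3), it has a negligible effect on all three conditions of a layer.

The transform $\hat h_\nu$ consists of two Gaussians of height $\tau\sqrt{\pi/2}$ at $\pm\nu$. Farther than $\delta/2$ from these points, it and its derivative are negligible and have Gaussian tails. This gives conditions 2 and 3.

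Equations (5) and (6) give $\Theta_{jl}=\frac1{2\pi}\,\mathrm{PV}\!\int\hat f_j\hat f_l\chi_{jl}\,d\omega$. Different tones have a negligible product. No pole lies within $\delta$ of a tone, and $\sum_m|w_m^{jl}|\le C$. Up to a negligible error, $\Theta_{jl}$ therefore equals $x_j^{\mathsf T}A_{jl}x_l$, where $A_{jl}$ is diagonal with entries

$$\frac1\pi\int_{|\omega-\nu|<\delta/2}\hat h_\nu^2\,\chi_{jl}\,d\omega .$$

Each entry is $(\sqrt\pi/2+o(1))\tau$ times a weighted mean of $\chi_{jl}$. Near the tones where $|\chi_{jl}|\ge a_{jl}$, continuity forces a constant sign. Thus

$$\|A_{jl}\|\le C\tau\rho\,a_{jl},\qquad\|A_{jl}\|_F\ge c\tau a_{jl}\sqrt{\Lambda/\rho}.$$

By the first condition in (C1), Lemma 3 applies with $\beta=c\tau a\sqrt{\Lambda/\rho}$. As test vectors take the coordinate vectors and the vectors $(h_\nu(t))_\nu$, with $t$ on a grid of spacing $L^{-4}$. Their number is polynomial in $L$, and their norms are at most $\sqrt\Lambda$.

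The second condition in (C1) makes $C\sqrt{\Lambda\ln L/\beta}\le1/2$. Hence $|x_{j\nu}|\le1/2$, and $|f_j|\le1/2$ on the grid. Since $|f_j'|\le C\Lambda\le CL^3$, we get $|f_j|\le1$ everywhere. ∎

## Appendix D: Tones on the bubble

Fix a pair of spins and put $p=(1+R\sin\vartheta)^{-1/2}$, so that $p\ge cL^{-1/2}$. Bernstein's inequality gives $|P_m(\cos\vartheta)|\le C(1+m\sin\vartheta)^{-1/2}$ [18, Theorem 7.3.3]. Together with $\varepsilon/\omega\le k/2$, it implies

$$
|w_m^{jl}|\le\frac{Cp}{L}\,k_m^2\big(1+k_m^{-1/2}\big)e^{-\sigma^2k_m^2/2}\le\frac{Cp}{L}e^{-k_m}.\tag{D1}
$$

Let $m_0=\lfloor R/8\rfloor$. We claim that a fixed fraction of the $m\in[m_0,2m_0)$ have $|P_m(\cos\vartheta)|\ge cp$, uniformly in $\vartheta$. By parity we may take $\vartheta\le\pi/2$. Hilb's formula [18, Theorem 8.21.6] then states that

$$P_m(\cos\vartheta)=\sqrt{\vartheta/\sin\vartheta}\;J_0\big((m+\tfrac12)\vartheta\big)+O(m^{-3/2}).$$

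The mean of $J_0((m+\frac12)\vartheta)^2$ over our range is at least $c/(1+m_0\vartheta)$:

- For large $m_0\vartheta$, use $J_0(z)^2=(1+\sin2z)/(\pi z)+O(z^{-2})$. Partial summation bounds the mean of the oscillating term by $O((m_0\vartheta)^{-2})$.
- For bounded $m_0\vartheta$, the mean is a Riemann sum for $\int_1^2J_0(m_0\vartheta u)^2du$, which is positive and continuous in $m_0\vartheta$.

So $P_m^2$ has mean at least $cp^2$ and is at most $Cp^2$, which proves the claim. For these $m$ we have $|w_m^{jl}|\ge cp/L$.

Put $d=c_1/(L\ln L)$. For every $m\in[m_0,2m_0)$, place tones with spacing $\delta\le d$ in $\omega_m+[d,2d]$. Consider a frequency within $\delta/2$ of such a tone. The $m$th term of Eq. (6) has modulus comparable to $|w_m^{jl}|/d$. Since $|\omega_m-\omega_{m'}|\ge|m-m'|/R$, Eq. (D1) bounds all the other terms together by

$$Cp\sum_{m'\ne m}\frac{e^{-k_{m'}}}{|m-m'|}\le Cp\ln L.$$

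For a small constant $c_1$, the $m$th term dominates whenever $|w_m^{jl}|\ge cp/L$. The hypotheses on $\chi_{jl}$ in Lemma 4 thus hold with $\rho=O(1)$ and $a_{jl}=cp/(Ld)\ge cL^{-1/2}\ln L$.

Choose $\delta^{-1}=C_1(L+K)\ln L$ with $C_1$ large. Then $\delta\le d$, and $\Lambda$ is comparable to $Ld/\delta=c_1C_1(L+K)$. This gives the first condition in (C1). The second holds because $\delta\sqrt{\rho\Lambda\ln L}=O((L\ln L)^{-1/2})$. Lemma 4 proves Theorem 1(a). ∎

## Appendix E: Tones in the flat bath

We first show that many lines couple any given pair of spins. Mean squares of the sums $\Pi_m$ were studied by Bleher and Dyson [19]. We prove the uniform statement needed here.

**Lemma 5.** *Fix $\gamma>0$, put $Y=L^\gamma$, and let $L^{2/3}\le X\le L^2$. For every $\boldsymbol\alpha\in\mathbb R^2$, at least $X/Y$ integers $m\in[X/Y,XY]$ have $|\Pi_m|\ge1/Y$.*

*Proof.* With $\Pi_0=1$, define

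$$F(t)=\sum_{m\ge0}\Pi_me^{-\pi m/X}e(mt)=Z(t,\alpha_1)Z(t,\alpha_2),\qquad Z(t,\alpha)=\sum_{n\in\mathbb Z}e^{-\pi n^2/X}e(tn^2+n\alpha).$$

For coprime integers $b,n_0$, Poisson summation gives

$$Z(b/n_0,\alpha)=\frac{\sqrt X}{n_0}\sum_{h\in\mathbb Z}e^{-\pi X(h/n_0-\alpha)^2}\sum_{n\bmod n_0}e\Big(\frac{bn^2+hn}{n_0}\Big).$$

If $n_0=4u$, the Gauss sum has modulus $\sqrt{2n_0}$ for even $h$ and vanishes for odd $h$.

Let $u_0=\lfloor\sqrt X/4\rfloor$. Sort the points $u\boldsymbol\alpha\bmod1$, for $0\le u\le u_0$, into 64 squares of side $1/8$, and take differences within the fullest square. This gives at least $u_0/128-1$ integers $u\in(u_0/128,u_0]$ for which both $u\alpha_i$ are within $1/8$ of an integer.

For such $u$, one even $h$ has $|h/n_0-\alpha_i|\le1/(8u)$. The other points $h/n_0$ with even $h$ are spaced by $1/(2u)$ and lie at distance at least $3/(8u)$. Since $X/u^2\ge16$, together they contribute less than half of the nearest term. Since $X/u^2$ is bounded, we obtain $|F(b/4u)|\ge c\sqrt X$. Each $4u$ has at least $cu/\ln X$ reduced residues, so this holds at $cX/\ln X$ or more reduced fractions with denominator at most $\sqrt X$.

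The large sieve [20] states that $\sum|\sum_{m<N}a_me(mt)|^2\le(N+Q^2)\sum|a_m|^2$, where $t$ runs over the reduced fractions modulo one with denominator at most $Q$. Truncate $F$ at $N=\lceil X\ln^2X\rceil$, which causes a superpolynomially small error. We find

$$\sum_m\Pi_m^2e^{-2\pi m/X}\ge cX/\ln^3X.$$

The terms with $m<X/Y$, with $m>XY$, or with $|\Pi_m|<1/Y$ contribute at most $L^{o(1)}X/Y$ in total. Each remaining term is at most $L^{o(1)}$, and the lemma follows. ∎

*Proof of Theorem 2(a).* Fix a small $\gamma>0$ and put

$$Y=L^\gamma,\qquad X=\min\big\{\max\{K,(L^2K)^{1/3}\},\,L^2/Y^2\big\},\qquad d=\frac1{Y^4L\sqrt X}.$$

Extend the formula for $\omega_m$ to all integers $m$, with $w_m^{jl}=0$ when $r(m)=0$. For each integer $m\in[X/Y,XY]$, place candidate tones with spacing $\delta\le d$ in $\omega_m+[d,2d]$. We use

$$
\chi_{jl}(\omega)-\chi_{jl}(0)=\sum_{m'}\frac{w^{jl}_{m'}}{\omega_{m'}}\frac{2\omega^2}{\omega_{m'}^2-\omega^2},\qquad
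\frac{|w_{m'}^{jl}|}{\omega_{m'}}\le\frac{Cr(m')e^{-\sigma^2k_{m'}^2/2}}{L^2},\tag{E1}
$$

together with

$$|\omega_m^2-\omega_{m'}^2|\ge4\pi^2|m-m'|/L^2.\tag{E2}$$

Within $\delta/2$ of a tone attached to $m$, we have $\omega^2-\omega_m^2=o(L^{-2})$. The terms with $m'\ne m$ therefore sum to at most $L^{o(1)}\omega^2\le L^{o(1)}XY/L^2$. By Eq. (7) and the separation of the spins, $\chi_{jl}(0)=O(L^{-2})$. The term $m'=m$ has modulus comparable to

$$|w_m^{jl}|/d\asymp|\Pi_m^{jl}|\,Y^4\sqrt{mX}/L^2.$$

Put $a_{jl}=a=Y^2X/L^2$ and $\rho=Y^3$. Then $|\chi_{jl}|\le\rho a$ near every candidate. By Lemma 5, $|\chi_{jl}|\ge a$ near at least a fraction $Y^{-2}$ of the candidates, for each pair. Now choose

$$\delta^{-1}=Y^{14}\big(L\sqrt X+KL/\sqrt X+\sqrt K\,L^2/X\big),\qquad\Lambda=\lceil KY^{10}\rceil.$$

The first term ensures $\delta\le d$. The second ensures that there are at least $\Lambda$ candidates. Select $\Lambda$ of them uniformly at random. By Chernoff's bound and a union bound over pairs, some selection contains at least $\Lambda/\rho$ tones with $|\chi_{jl}|\ge a$ for every pair.

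The first condition in (C1) holds by the choice of $\Lambda$, and the second by the third term in $\delta^{-1}$. Lemma 4 gives $T\le Y^{17}(L\sqrt K+L^{4/3}K^{1/6})$. Since $\gamma$ was arbitrary, the claim follows. ∎

## Appendix F: Lower bounds

A layer can be padded with zeros, so we may assume $cL\le T\le L^3$. In the flat bath we take $T\ge L$. Let $u$ be a fixed smooth, even, compactly supported function that equals one on $[-1,1]$. Let $\chi^T_{jl}$ be the Fourier transform of $G_{jl}(|t|)u(t/T)$. Then, exactly,

$$\Theta_{jl}=\frac1{2\pi}\int\hat f_j^*\hat f_l\,\chi^T_{jl}\,d\omega,\qquad|\chi^T_{jl}|\le CT.\tag{F1}$$

The eigenfrequencies $\pm\omega_m$ cut the real line into gaps. Call a gap *wide* if it meets $[-2,2]$ and is longer than $1/(2T)$. Put $p=\lceil10\ln L\rceil$ and $\Delta=8p/T$. Let $E$ be the set of points of $[-1,1]$ within $2\Delta$ of a wide gap.

The next lemma shows that only $E$ contributes to the phases. It localizes the Wirtinger-type argument of irregular sampling theory [21].

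**Lemma 6.** *For every phase layer,*

$$\Theta_{jl}=\frac1{2\pi}\int_E\hat f_j^*\hat f_l\,\chi^T_{jl}\,d\omega+O(1/L).$$

*Proof.* Let $\lambda(\omega)$ be the probability density proportional to $(\sin x/x)^{2p}$, with $x=T\omega/4p$. Its inverse transform is supported in $[-T/2,T/2]$, and its mass outside $[-\Delta,\Delta]$ is at most $L^{-10}$.

Let $M$ be the convolution of $\lambda$ with the indicator of the $\Delta$-neighbourhood of $[-1,1]\setminus E$. Then $0\le M\le1$, and $M\ge1/2$ on $[-1,1]\setminus E$. On wide gaps and for $|\omega|\ge2$ we have $M\le L^{-10}$.

The function $F=M\hat f_j$ is the transform of a function supported in $[-T,T]$, so $\|F'\|_2\le T\|F\|_2$. Let $I$ be a gap that meets $[-2,2]$ and is not wide, with left endpoint $\omega_I$. The Cauchy-Schwarz inequality gives

$$\int_I|F|^2\le2|I|\,|F(\omega_I)|^2+2|I|^2\int_I|F'|^2\le\frac{|\hat f_j(\omega_I)|^2}{T}+\frac1{2T^2}\int_I|F'|^2.$$

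Sum over these gaps, add the rest of the line, and use Eq. (3):

$$\|F\|_2^2\le CL^3N_j/T+\tfrac12\|F\|_2^2+2\pi TL^{-20}.$$

Since $N_j\le L^{-4}$, it follows that $\int_{[-1,1]\setminus E}|\hat f_j|^2\le C/(LT)$. This region contributes $O(1/L)$ to Eq. (F1). By condition 3, the region $|\omega|>1$ contributes $O(T\eta^2)=O(1/L)$. ∎

**One gate on the bubble.** All gaps that meet $[-2,2]$ have length at most $C/L$. For $T=cL$ with small $c$, the set $E$ is empty and all phases are $O(1/L)$. This proves the first claim of Theorem 1(b).

**One gate in the flat bath.** Suppose that $L\le T\le L^{4/3}$. A gap that meets $[-2,2]$ and corresponds to consecutive sums of two squares $s<s'$ has length

$$|I|\le\frac{C(s'-s)}{L\sqrt{s'}}.\tag{F2}$$

The central gap has length $O(1/L)$. By the first bound in Eq. (8), a wide gap requires $s'\le C(T/L)^4$. Hence $E\subset[-\nu_*,\nu_*]$ with $\nu_*=CT^2L^{-3}\ln L$. Note that $\nu_*\ge T/L^2\ge1/L\ge1/T$.

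Define $\zeta(x)=\int_0^\infty u(t/T)\sin(xt)\,dt$. Then

$$\chi^T_{jl}(\omega)=\sum_mw_m^{jl}\,[\zeta(\omega_m+\omega)+\zeta(\omega_m-\omega)].$$

Integration by parts gives $|\zeta(x)|\le C\min(T,1/|x|)$ and $\zeta(x)=1/x+O(T^{-2}|x|^{-3})$. For $|\omega|\le\nu_*$, we compare $\chi^T_{jl}(\omega)$ with $\chi_{jl}(0)=\sum_m2w_m^{jl}/\omega_m$ in two ranges.

- Lines with $\omega_m\le2\nu_*$ have $|w_m^{jl}|\le L^{o(1)}\nu_*/L^2$. By Eq. (E2), their spacing is at least $c/(L^2\nu_*)$. Their contribution to either sum is at most $L^{o(1)}\nu_*L^{-2}(T+L^2\nu_*\ln L)\le L^{o(1)}\nu_*^2$.
- For $\omega_m>2\nu_*$, the bracket equals $2/\omega_m+O(\nu_*^2/\omega_m^3)$. By Eq. (E1), the errors sum to at most $C\nu_*^2\sum_mr(m)e^{-\sigma^2k_m^2/2}/m\le L^{o(1)}\nu_*^2$.

Since $\chi_{jl}(0)=O(L^{-2})$, we conclude that $|\chi^T_{jl}|\le L^{o(1)}\nu_*^2$ on $E$. Lemma 6 and $\|\hat f_j\|_2^2\le2\pi T$ give

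$$|\Theta_{jl}|\le L^{o(1)}T\nu_*^2+O(1/L)\le L^{o(1)}T^5/L^6+O(1/L).$$

An angle $\pi$ therefore requires $T\ge L^{6/5-o(1)}$, which is Theorem 2(b). If $s'-s=s^{o(1)}$, we may instead take $\nu_*=L^{o(1)}T/L^2$. The same estimate then gives $T\ge L^{4/3-o(1)}$.

**Counting patterns.** Cover $E$ by $D$ intervals of length $1/T$. The derivatives of a pulse spectrum obey $|\hat f_j^{(n)}|\le T(T/2)^n$. On each interval, $\hat f_j$ is therefore fixed to within $L^{-10}$ by $O(\ln L)$ Taylor coefficients, each given to $O(\ln L)$ bits.

By Lemma 6, these data determine every $\Theta_{jl}$ to within $O(1/L)$, so they determine the CZ pattern. At most $\exp(CKD\ln^2L)$ patterns can thus be realized in time $T$. If these are more than half of all patterns, then

$$K\le CD\ln^2L.\tag{F3}$$

We can always take $D\le2T+1$. This completes the proof of Theorem 1(b).

In the flat bath, a wide gap has $T|I|>1/2$, so its neighbourhood is covered by at most $C(T|I|)^2\ln L$ intervals. Equation (F2), the second bound in Eq. (8) and dyadic summation give

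$$D\le C\,\frac{T^2\ln L}{L^2}\Big(1+\sum_{s_{n+1}\le CL^2}\frac{(s_{n+1}-s_n)^2}{s_{n+1}}\Big)\le C\,\frac{T^2}{L^2}\ln^{9/2}L.$$

Inserting this into Eq. (F3) yields $T\ge cL\sqrt K/\ln^{13/4}L$. Durations $T<L$ are excluded by part (b). This proves Theorem 2(c). ∎
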